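\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\conf}{\operatorname{conf}}
\newcommand{\cyl}{\operatorname{cyl}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theocite}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Areas of cylinders and Siegel--Veech constants]{Areas of cylinders on flat surfaces and Siegel--Veech constants: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a generic translation surface, the number of cylinders that belong to configurations of a given type, each counted with the $p$-th power of its area, grows quadratically. Bauer and Goujard found the coefficient by integrating this weight over a cusp of the stratum.

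We give a shorter proof, in which no weight is integrated over the cusp. Inserting a flat cylinder preserves the Masur--Veech measure. Hence, for the density $e^{-\area}$, the areas of the cylinders are independent exponential variables, and the Siegel--Veech formula turns their moments into the required constants. The same two steps give the joint distribution of the areas.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some known results}

Let $\cH(\alpha)$, where $\alpha=(k_1,\dots,k_m)$ and all $k_j\ge1$, be a stratum of translation surfaces of genus $g$ with named zeros. Its complex dimension is $d=2g+m-1$. We fix a connected component $K$ of the hypersurface $\cH_1(\alpha)$ of surfaces of area one.

A \emph{configuration} on a surface is a maximal family of homologous closed saddle connections. They have a common holonomy vector $v$, defined up to sign, and $|v|$ is the \emph{length} of the configuration. They cut the surface into cylinders of circumference $|v|$ and pieces of positive genus. The \emph{topological type} of the configuration records the topology of these parts, their cyclic order, the zeros and the angles, but no length, height or twist. A type is \emph{admissible} if it occurs on almost every surface of $K$.

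By the work of Veech \cite{Ve} and of Eskin and Masur \cite{EM}, the number of configurations of a given type and of length at most $L$ is almost surely asymptotic to $c\,\pi L^2$, also when they are counted with bounded $\mathrm{SL}(2,\R)$-invariant weights. The coefficient $c$ is a \emph{Siegel--Veech constant}. Eskin, Masur and Zorich \cite{EMZ} computed the unweighted constants by describing the corresponding cusps of $K$. Vorobets \cite{Vo} showed that, when all types are counted together, the mean area of a cylinder is $1/(d-1)$ and the proportion of cylinders of area at least $x$ is $(1-x)^{d-2}$.

Bauer and Goujard \cite{BG} evaluated the constants weighted by an arbitrary power of the area, type by type. They insert the weight in the cusp integral of \cite{EMZ}, integrate over a space of tori with marked points, and then integrate over the ways to share the area between the torus and the rest of the surface. Weighted integrals over cusps are also the method of the related computations for quadratic differentials \cite{AEZ,G}, for cyclic covers \cite{ACMSS} and for affine invariant submanifolds \cite{CGM}.

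\subsection{Statement of results}

Fix an admissible type $\cC$ with $q\ge1$ cylinders, named $Z_1,\dots,Z_q$. If a symmetry of $\cC$ allows several namings, every sum over configurations is understood to be averaged over them. On a surface $S$ of area one, let $x_j$ be the area of $Z_j$. The point $(x_1,\dots,x_q)$ lies in the simplex
\[
\Delta=\{x_j\ge0,\ x_1+\dots+x_q\le1\}\subset\R^q .
\]
For a bounded Borel function $f$ on $\Delta$, let $N_f(S,L)$ be the sum of $f(x_1,\dots,x_q)$ over the configurations of type $\cC$ on $S$ of length at most $L$. Let $c(f)$ be the associated Siegel--Veech constant. In particular,
\[
c_{\conf}(K,\cC)=c(1),\qquad c_{\area^p}(K,\cC)=c(x_1^p+\dots+x_q^p),
\]
and $c_{\cyl}$ and $c_{\area}$ are the cases $p=0$ and $p=1$ of $c_{\area^p}$.

Let $\cH(\alpha')$ be the principal boundary stratum determined by $K$ and $\cC$. Its complex dimension is $n=d-q-1$. Let $M$ be the combinatorial constant of \cite[\S13.3]{EMZ}; its role is recalled in Section~\ref{sec:notation}. We put
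\[
\kappa=M\,\frac{\Vol(\cH_1(\alpha'))}{\Vol(K)} .
\]
Our aim is a short proof of the main theorem of \cite{BG}.

\begin{theorem}[Bauer--Goujard]\label{th:main}
For every real $p\ge0$,
\[
c_{\area^p}(K,\cC)=\kappa\,q\,\frac{(n-1)!}{(p+1)(p+2)\cdots(p+q+n-1)} .
\]
In particular,
\[
c_{\cyl}(K,\cC)=\kappa\,q\,\frac{(n-1)!}{(n+q-1)!},\qquad
c_{\area}(K,\cC)=\kappa\,q\,\frac{(n-1)!}{(n+q)!}.
\]
\end{theorem}

The proof occupies Sections~\ref{sec:method} and~\ref{sec:mean}. It evaluates one integral in two ways, once by rescaling the surface and once by lengthening its cylinders. This gives the dependence on $p$ exactly, with no degeneration and no error term. The cusp enters only at $p=0$, to express $c_{\conf}$ in terms of $M$.

In Section~\ref{sec:joint} we see that the argument handles all weights at once.

\begin{theorem}\label{th:joint}
For every bounded Borel function $f$ on $\Delta$,
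\[
c(f)=\kappa\int_\Delta f(x_1,\dots,x_q)\,(1-x_1-\dots-x_q)^{n-1}\,\dd x_1\cdots\dd x_q .
\]
\end{theorem}

Theorems 4--7 of \cite{BG}, each of which has its own computation there, are special cases. Below, $\mathbf P(E)=c(\mathbf 1_E)/c(1)$ is the asymptotic proportion of configurations whose areas satisfy the condition $E$.

\begin{corollary}\label{cor}
Let $y=x_1+\dots+x_q$, let $p\ge0$ and let $x,x'\in[0,1)$. Then
\begin{align*}
\mathrm{(a)}\quad& c(y^p)=\kappa\,\frac{(n-1)!}{(q-1)!}\,\frac1{(p+q)\cdots(p+q+n-1)},\\
\mathrm{(b)}\quad& \mathbf P(y\ge x)=(1-x)^n\sum_{k=0}^{q-1}\binom{n-1+k}{k}x^k,\\
\mathrm{(c)}\quad& \mathbf P(x_1\ge x)=(1-x)^{d-2},\\
\mathrm{(d)}\quad& \mathbf P\bigl(x_2\ge x(1-x_1)\bigm| x_1\ge x'\bigr)=(1-x)^{d-3}\qquad\text{if }q\ge2 .
\end{align*}
\end{corollary}

\begin{remark}
The ingredients are not new. Changing the height of a cylinder while leaving the rest of the surface alone is a standard deformation, see \cite{W}. To the best of our recollection it also underlies the proof of the formulas of Vorobets \cite{Vo}. Using the density $e^{-\area}$ in place of a cutoff is the classical device for computing the volume of a ball or Dirichlet's integral. Theorem~\ref{th:joint} is implicit in the integrals of \cite{BG}. What we contribute is the short route to these formulas.
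\end{remark}

\subsection{Notation}\label{sec:notation}

We write $A$ for the area of a surface and $\nu$ for Lebesgue measure in period coordinates. The measure $\vol$ on $K$ is normalized, as in \cite{EMZ}, by $\dd\nu=r^{2d-1}\dd r\,\dd\vol$ with $A=r^2$. That is,
\begin{equation}\label{eq:polar}
\dd\nu=\tfrac12A^{d-1}\,\dd A\,\dd\vol .
\end{equation}
The same convention, with $n$ in place of $d$ and with the total area, defines $\Vol(\cH_1(\alpha'))$; the surfaces of $\cH(\alpha')$ may be disconnected. When $\cH(\alpha)$ is not connected, $\cH(\alpha')$ means, as in \cite{BG}, the part of the principal boundary that belongs to $K$.

We quote two results, both of which are also the starting point of \cite{BG}. The first is the Siegel--Veech formula.

\begin{theocite}[Veech \cite{Ve}, Eskin--Masur \cite{EM}]
For every bounded Borel function $f$ on $\Delta$ there is a constant $c(f)$ such that $N_f(S,L)/\pi L^2\to c(f)$ as $L\to\infty$ for almost every $S\in K$, and
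\begin{equation}\label{eq:SV}
\int_K N_f(S,L)\,\dd\vol(S)=c(f)\,\pi L^2\,\Vol(K)\qquad\text{for every }L>0 .
\end{equation}
\end{theocite}

The second is what gives $M$ its meaning. A surface with a short configuration is assembled from a surface $S'\in\cH(\alpha')$, a vector $v\in\R^2$, and $q$ cylinders with heights $h_j>0$ and twists $t_j\in[0,|v|)$. The constant $M$ counts the ways to do so, with symmetries taken into account. For such data put $A=\area(S')+|v|(h_1+\dots+h_q)$. We need only the unweighted statement.

\begin{theocite}[Eskin--Masur--Zorich {\cite[\S\S7, 13, 14]{EMZ}}]
As $\epsilon\to0$,
\begin{equation}\label{eq:EMZ}
\int_K N_1(S,\epsilon)\,\dd\vol(S)
=2d\,M\int_{A\le1,\ |v|^2\le\epsilon^2A}\dd\nu(S')\,\dd v\prod_{j=1}^q\dd h_j\,\dd t_j+o(\epsilon^2).
\end{equation}
\end{theocite}

The factor $2d$ converts the measure of a cone $\{A\le 1\}$ into the measure of its base, by \eqref{eq:polar}.

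\section{Siegel--Veech constants}

\subsection{The method: one integral computed twice}\label{sec:method}

Let $X$ be the set of pairs $(S,\xi)$, where $S\in\R_{>0}K$ has \emph{arbitrary} area and $\xi$ is a configuration of type $\cC$ on $S$, with named cylinders, of length \emph{at most $1$}. We give $X$ the measure $\mu$ defined by
\[
\int_X\varphi\,\dd\mu=\int_{\R_{>0}K}\ \sum_\xi\varphi(S,\xi)\,\dd\nu(S).
\]
Surfaces with nontrivial automorphisms form a null set and are ignored. Let $a_j$ be the area of $Z_j$, so that $x_j=a_j/A$. For real numbers $p_1,\dots,p_q\ge0$ with sum $p$, consider
\[
J(p_1,\dots,p_q)=\int_X a_1^{p_1}\cdots a_q^{p_q}\,e^{-A}\,\dd\mu .
\]

\begin{lemma}[Rescaling the surface]\label{lem:scale}
We have
\[
J(p_1,\dots,p_q)=\tfrac\pi2\Vol(K)\,\Gamma(d-1+p)\,c(x_1^{p_1}\cdots x_q^{p_q}).
\]
\end{lemma}

\begin{proof}
Let $f=x_1^{p_1}\cdots x_q^{p_q}$ and $S\in K$. A configuration has length at most $1$ on $\sqrt A\,S$ exactly when it has length at most $A^{-1/2}$ on $S$. By \eqref{eq:polar},
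\[
J(p_1,\dots,p_q)=\frac12\int_0^\infty A^{d-1+p}e^{-A}\Bigl(\int_KN_f(S,A^{-1/2})\,\dd\vol(S)\Bigr)\dd A .
\]
By \eqref{eq:SV}, the inner integral equals $c(f)\,\pi\Vol(K)/A$.
\end{proof}

In particular $J_0=J(0,\dots,0)$, the total mass of $e^{-A}\mu$, is finite.

\begin{lemma}[Lengthening the cylinders]\label{lem:insert}
We have
\[
J(p_1,\dots,p_q)=\Gamma(p_1+1)\cdots\Gamma(p_q+1)\,J_0 .
\]
\end{lemma}

\begin{proof}
Fix $\tau=(\tau_1,\dots,\tau_q)\in[0,\infty)^q$. Given $(S,\xi)\in X$, cut each $Z_j$ along a core geodesic $\gamma_j$, oriented so that its holonomy is $v$. Insert there, without twist, a flat cylinder of height $\tau_j/|v|$. Call the result $G_\tau(S,\xi)$.

This operation adds $\tau_j$ to $a_j$. It changes nothing outside the $Z_j$, so it preserves all saddle connections parallel to $v$, and with them the type and the length of $\xi$. It also preserves the component of the stratum, since $s\mapsto G_{s\tau}(S,\xi)$ is a path. It can be undone, by removing the same cylinders, exactly when $a_j>\tau_j$ for all $j$. Thus $G_\tau$ is a bijection from $X$ onto
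\[
X_\tau=\{(S,\xi)\in X:\ a_j>\tau_j\text{ for all }j\}.
\]

We claim that $G_\tau$ preserves $\mu$. Cylinders persist under small deformations, so periods are local coordinates on the space of surfaces with $q$ named homologous cylinders. The set $X$ is a measurable subset of this space, and $\mu$ is a fixed multiple of Lebesgue measure in these coordinates. A relative cycle $\delta$ passes through an inserted cylinder each time it crosses a $\gamma_j$, so its period increases by
\[
\frac{iv}{|v|^2}\sum_{j=1}^q\tau_j\,\langle\gamma_j,\delta\rangle ,
\]
where $\langle\cdot,\cdot\rangle$ is the intersection number. This increment depends on the periods only through $v$, and it vanishes for $\delta=\gamma_1$. In a basis of real relative homology that starts with $\gamma_1$, the map $G_\tau$ is therefore a shear
\[
(v,z)\longmapsto(v,\,z+F(v)),\qquad (v,z)\in\C\times\C^{d-1}.
\]
Its Jacobian is $1$, which proves the claim.

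Since $A\circ G_\tau=A+\tau_1+\dots+\tau_q$, we obtain
\[
\int_{X_\tau}e^{-A}\,\dd\mu=e^{-\tau_1-\dots-\tau_q}\,J_0 .
\]
As $\tau$ is arbitrary, the image of $e^{-A}\mu$ under $(a_1,\dots,a_q)$ is $J_0\prod_je^{-a_j}\dd a_j$. The lemma gives the moments of this measure.
\end{proof}

By Lemma~\ref{lem:scale}, $J_0=\frac\pi2\Vol(K)\,(d-2)!\,c(1)$. Comparing the two lemmas, we find
\begin{equation}\label{eq:moments}
c(x_1^{p_1}\cdots x_q^{p_q})=(d-2)!\,c(1)\,\frac{\Gamma(p_1+1)\cdots\Gamma(p_q+1)}{\Gamma(d-1+p)} .
\end{equation}

\subsection{Mean area of a cylinder}\label{sec:mean}

It remains to know $c(1)$. Its value is computed in \cite{EMZ} and could be quoted, but it follows from \eqref{eq:EMZ} in a few lines.

\begin{lemma}\label{lem:conf}
We have $(d-2)!\,c(1)=\kappa\,(n-1)!$.
\end{lemma}

\begin{proof}
In \eqref{eq:EMZ}, integrate out the twists and put $a_j=|v|h_j$. Then $\dd h_j\,\dd t_j$ becomes $\dd a_j$, the function $A=\area(S')+\sum a_j$ no longer involves $v$, and $v$ ranges over a disc of area $\pi\epsilon^2A$. Dividing by $\pi\epsilon^2$ and using \eqref{eq:SV}, we get
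\[
c(1)\Vol(K)=2d\,M\int_{A\le1}A\,\dd\lambda,\qquad\text{where }\dd\lambda=\dd\nu(S')\,\dd a_1\cdots\dd a_q .
\]
The map $(S',a)\mapsto(\sqrt s\,S',sa)$ multiplies $A$ by $s$ and $\lambda$ by $s^{n+q}=s^{d-1}$. So the image of $\lambda$ under $A$ is $b\,A^{d-2}\dd A$ for some constant $b$, and $c(1)\Vol(K)=2Mb$. To find $b$, integrate $e^{-A}$:
\[
b\,(d-2)!=\int e^{-A}\,\dd\lambda=\int e^{-\area(S')}\,\dd\nu(S')=\tfrac12(n-1)!\,\Vol(\cH_1(\alpha')). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:moments} and Lemma~\ref{lem:conf}, each of the $q$ cylinders contributes
\[
c(x_j^p)=\kappa\,(n-1)!\,\frac{\Gamma(p+1)}{\Gamma(p+q+n)}
=\kappa\,\frac{(n-1)!}{(p+1)(p+2)\cdots(p+q+n-1)} . \qedhere
\]
\end{proof}

\begin{remark}
Equation \eqref{eq:moments} alone, without \eqref{eq:EMZ}, gives
\[
\frac{c_{\area^p}(K,\cC)}{c_{\cyl}(K,\cC)}=\frac{(d-2)!}{(p+1)\cdots(p+d-2)} .
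\]
The right side does not depend on $\cC$, so the formula survives summation over the finitely many admissible types. These are Corollaries 2 and 3 of \cite{BG}; for $p=1$ we recover the mean area found by Vorobets.
\end{remark}

\subsection{Joint distribution of the areas}\label{sec:joint}

\begin{proof}[Proof of Theorem~\ref{th:joint}]
By \eqref{eq:SV} with $L=1$, the functional $f\mapsto c(f)$ is integration against a finite measure on $\Delta$. Its moments are given by \eqref{eq:moments} and Lemma~\ref{lem:conf}. By Dirichlet's integral \eqref{eq:dirichlet}, they agree with those of $\kappa\,(1-\sum x_j)^{n-1}\dd x_1\cdots\dd x_q$. A finite measure on a compact subset of $\R^q$ is determined by its moments.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The image under $y$ of the measure in Theorem~\ref{th:joint} is
\[
\frac{\kappa}{(q-1)!}\,y^{q-1}(1-y)^{n-1}\,\dd y .
\]
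Parts (a) and (b) follow from the one-variable case of \eqref{eq:dirichlet} and from \eqref{eq:tail}, respectively.

For (c) and (d), substitute $x_j=(1-x_1)u_j$ for $j\ge2$. The measure becomes the product
\[
\kappa\,(1-x_1)^{d-3}\,\dd x_1\cdot(1-u_2-\dots-u_q)^{n-1}\,\dd u_2\cdots\dd u_q .
\]
The first factor gives (c). The second has the original form with $q-1$ in place of $q$. So $u_2$ is independent of $x_1$, and the same computation gives $\mathbf P(u_2\ge x)=(1-x)^{d-3}$. This is (d).
\end{proof}

\section{Toolbox}

The two formulas below are used only in Section~\ref{sec:joint}. The first is Dirichlet's integral: for $p_j\ge0$ with sum $p$,
\begin{equation}\label{eq:dirichlet}
\int_\Delta x_1^{p_1}\cdots x_q^{p_q}\Bigl(1-\sum_j x_j\Bigr)^{n-1}\dd x_1\cdots\dd x_q
=\frac{(n-1)!\,\prod_j\Gamma(p_j+1)}{\Gamma(n+q+p)} .
\end{equation}
The second expands the regularized incomplete Beta function $\mathrm I(1-x;n,q)$:
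\begin{equation}\label{eq:tail}
\frac{(n+q-1)!}{(n-1)!\,(q-1)!}\int_x^1y^{q-1}(1-y)^{n-1}\dd y=(1-x)^n\sum_{k=0}^{q-1}\binom{n-1+k}{k}x^k .
\end{equation}
Both sides vanish at $x=1$. With $w_k=k\binom{n-1+k}{k}x^{k-1}$, the derivative of the $k$-th term on the right is $(1-x)^{n-1}(w_k-w_{k+1})$. These derivatives add up to $-(1-x)^{n-1}w_q$, which is the derivative of the left side.

\end{document}
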